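\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\def\A{\mathcal A}
\def\G{\mathcal G}
\def\HH{\mathcal H}
\def\T{\mathcal T}
\def\bb{\mathfrak b}
\def\cc{\mathfrak c}
\def\hh{\mathfrak h}
\def\ov{\overline}
\def\St{\operatorname{St}}
\def\dom{\operatorname{Dom}}
\def\rng{\operatorname{Rng}}

\begin{document}
\title{Base trees and the $w\Delta$-space problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in ZFC a locally compact $w\Delta$-space with a $G_\delta$-diagonal which is not developable. Thus a question of R.~E.~Hodel has a negative answer with no additional set-theoretic assumption; the counterexample of K.~Alster, D.~K.~Burke and S.~W.~Davis used the continuum hypothesis. Our space is moreover locally countable, separable and pseudocompact. We also show that a locally compact counterexample is neither normal nor countably paracompact and has at least $\bb$ points.
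\end{abstract}
\maketitle

\section{Introduction and main results}

Metrization theorems often combine a condition of compactness type with a condition on the diagonal. The model is \v{S}ne\u{\i}der's theorem that a compact space with a $G_\delta$-diagonal is metrizable, which Chaber \cite{chaber} extended to countably compact spaces. Much work has been devoted to characterizing Moore spaces in the same way (see the surveys \cite{gruHandbook,gruRecent}). The condition of compactness type suited to this purpose was introduced by Borges \cite{borges}. It is the third of the following notions, all of which concern the stars $\St(x,\G)=\bigcup\{G\in\G: x\in G\}$ of open covers.

\begin{definition}
A sequence $(\G_n)_{n\in\omega}$ of open covers of a space $X$ is called
\begin{enumerate}[\upshape (i)]
\item a \emph{development} if $\{\St(x,\G_n):n\in\omega\}$ is a local base at $x$ for each $x\in X$,
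\item a \emph{$G_\delta$-diagonal sequence} if $\bigcap_{n\in\omega}\St(x,\G_n)=\{x\}$ for each $x\in X$,
\item a \emph{$w\Delta$-sequence} if, for each $x\in X$, any sequence $(x_n)$ satisfying $x_n\in\St(x,\G_n)$ for all $n\in\omega$ has a cluster point in $X$.
\end{enumerate}
A space admitting such a sequence is said, respectively, to be \emph{developable}, to have a \emph{$G_\delta$-diagonal}, and to be a \emph{$w\Delta$-space}. A \emph{Moore space} is a regular developable space.
\end{definition}

A Moore space is clearly a $w\Delta$-space with a $G_\delta$-diagonal. Hodel \cite{hodel} proved the converse for submetacompact spaces and for spaces with a $G_\delta^*$-diagonal, and asked whether it holds in general. The question became known as the \emph{$w\Delta$-space problem}. Alster, Burke and Davis \cite{abd} answered it negatively under the continuum hypothesis, by a locally compact example. As far as we know, it has remained open whether a regular counterexample exists in ZFC. Our main result shows that it does.

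\begin{theorem}\label{t:main}
There is, in ZFC, a locally compact Hausdorff $w\Delta$-space with a $G_\delta$-diagonal which is not developable. It can be chosen locally countable, zero-dimensional, scattered, separable, pseudocompact and of cardinality $\cc$.
\end{theorem}

Hence in no model of set theory can the additional assumptions be dropped from Hodel's theorems.

\begin{corollary}\label{c:main}
There is, in ZFC, a locally compact $w\Delta$-space with a $G_\delta$-diagonal which is not submetacompact and has no $G_\delta^*$-diagonal.
\end{corollary}

Theorem~\ref{t:main} will be deduced from the following statement. It provides a space which lies over the Cantor set and fails to be sequentially compact only along the fibres.

\begin{theorem}\label{t:map}
There are a locally compact, locally countable, scattered Hausdorff space $X$ of cardinality $\cc$ and a continuous surjection $\pi:X\to2^\omega$ such that
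\begin{enumerate}[\upshape (i)]
\item each point of $X$ has a neighbourhood on which $\pi$ is one-to-one,
\item any sequence $(x_n)$ in $X$ for which the points $\pi(x_n)$ are pairwise distinct has a convergent subsequence,
\item $\pi$ is one-to-one on a countable dense subset of $X$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~4. Let us describe the idea and its sources. We add limits of sequences recursively, giving each new point a countable compact neighbourhood. This is the technique of Juh\'asz, Kunen and Rudin \cite{jkr}. As in the constructions of van Douwen \cite{vd}, a new point is separated from older ones by means of a dominating function. This is possible when fewer than $\bb$ older points have to be considered, and so such recursions usually need $\bb=\cc$. To avoid this assumption we index the points of each fibre by the nodes of a base tree of Balcar, Pelant and Simon \cite{bps}. Base trees have been used to organize topological constructions before, see e.g.\ \cite{hhm,nyikos}. In our case a node prescribes the distances from the fibre at which a neighbourhood of the point may have other points. Points of different fibres are then separated by $\pi$, and points with incomparable nodes are separated by these distances. Only the predecessors of a node remain, and there are fewer than $\bb$ of them.

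Our example is not normal, and it has cardinality $\cc$. The next result shows that neither feature can be much improved among locally compact spaces. It is proved by standard methods in the last section, where the property wD is recalled.

\begin{theorem}\label{t:positive}
Let $X$ be a locally compact $w\Delta$-space with a $G_\delta$-diagonal. If $X$ has the property wD, then it is developable. This is the case, in particular, if $X$ is normal, or countably paracompact, or $|X|<\bb$.
\end{theorem}

Together with Theorem~\ref{t:main} this gives the following estimate.

\begin{corollary}
The least cardinality of a non-developable locally compact $w\Delta$-space with a $G_\delta$-diagonal lies between $\bb$ and $\cc$.
\end{corollary}

\section{Preliminaries}

We fix here the notation and list the known topological results on which we rely.

The set of natural numbers is denoted by $\omega$, and $\cc$ is the cardinality of the continuum. We write $A\subset^*B$ if $A\setminus B$ is finite, and ``almost all'' means ``all but finitely many''. The cardinal $\bb$ is the least size of a subset of $\omega^\omega$ which is unbounded with respect to eventual domination. So, if $F\subset\omega^\omega$ and $|F|<\bb$, there is $f\in\omega^\omega$ such that each $g\in F$ satisfies $g(m)\le f(m)$ for almost all $m$. Recall that $\omega_1\le\bb\le\cc$.

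By a space we mean a regular $T_1$ space. Let $X$ be a space.
\begin{itemize}
\item A point $x\in X$ is a \emph{cluster point} of a sequence $(x_n)$ if each neighbourhood of $x$ contains $x_n$ for infinitely many $n$.
\item $X$ is \emph{scattered} if each nonempty subspace has an isolated point. Equivalently, $X$ admits a well-ordering in which all the sets $\{y:y\le x\}$ are open.
\item $X$ has a \emph{$G_\delta^*$-diagonal} if there are open covers $\G_n$, $n\in\omega$, such that $\bigcap_n\ov{\St(x,\G_n)}=\{x\}$ for each $x\in X$.
\item $X$ is \emph{submetacompact} (or $\theta$-refinable) if each open cover has a sequence of open refinements such that each point lies in only finitely many members of one of them.
\item A family of subsets of $X$ is a \emph{network} if each open set is a union of some of its members.
\end{itemize}

\begin{fact}\label{f:known}
Let $X$ be a space.
\begin{enumerate}[\upshape (a)]
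\item If $X$ is countably compact and has a $G_\delta$-diagonal, then it is compact and metrizable.
\item If $X$ is a $w\Delta$-space with a $G_\delta^*$-diagonal, or a submetacompact $w\Delta$-space with a $G_\delta$-diagonal, then it is developable.
\item If $X$ has a $\sigma$-discrete network, then it is submetacompact.
\end{enumerate}
\end{fact}

\begin{proof}
For (a) see \cite{chaber} and for (b) see \cite{hodel}; both are also proved in \cite{gruHandbook}. A space as in (c) has a $\sigma$-discrete network of closed sets, by regularity. Hence it is subparacompact, and subparacompact spaces are submetacompact \cite{burke}.
\end{proof}

This fact is needed only for Corollary~\ref{c:main} and Theorem~\ref{t:positive}.

Finally, for $r\in2^\omega$ and $n\in\omega$ we put
\[
B(r,n)=\{s\in2^\omega: s\restriction n=r\restriction n\},\qquad A(r,n)=B(r,n)\setminus B(r,n+1).
\]
These sets are clopen, and the sets $A(r,m)$, $m\ge n$, form a partition of $B(r,n)\setminus\{r\}$. Note that $B(s,n)=B(r,n)$ for $s\in B(r,n)$, and $B(s,n+1)=A(r,n)$ for $s\in A(r,n)$.

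\section{The method of base trees}

This section contains all the set theory we need. A family of infinite subsets of $\omega$ is \emph{almost disjoint} if any two of its members have finite intersection. Such a family $\A$ is \emph{maximal} if each infinite subset of $\omega$ has infinite intersection with some member of $\A$. The following theorem of ZFC is due to Balcar, Pelant and Simon \cite{bps}, see also \cite[Section 6]{blass}.

\begin{theorem}\label{t:bps}
There are a regular uncountable cardinal $\hh\le\bb$ and maximal almost disjoint families $\A_\alpha$, $\alpha<\hh$, such that
\begin{enumerate}[\upshape (a)]
\item if $\beta\le\alpha<\hh$ and $S\in\A_\alpha$, then $S\subset^*S'$ for some $S'\in\A_\beta$,
\item for each infinite $D\subset\omega$ there is $S\in\bigcup_{\alpha<\hh}\A_\alpha$ with $S\subset^*D$.
\end{enumerate}
\end{theorem}

We fix such families and put
\[
\T=\{(\alpha,S):\alpha<\hh,\ S\in\A_\alpha\}.
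\]
The elements of $\T$ will be called \emph{nodes}. For a node $t=(\alpha,S)$ we write $\ell(t)=\alpha$ and $S_t=S$. Clearly $|\T|\le\cc$. We shall use $\T$ only through the next two lemmas.

\begin{lemma}\label{l:few}
Let $t\in\T$.
\begin{enumerate}[\upshape (i)]
\item If $s\in\T$, $s\ne t$ and $\ell(s)=\ell(t)$, then $S_s\cap S_t$ is finite.
\item There are fewer than $\bb$ nodes $s$ such that $\ell(s)<\ell(t)$ and $S_s\cap S_t$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertion (i) just says that $\A_{\ell(t)}$ is almost disjoint. If $\beta<\ell(t)$, then by Theorem~\ref{t:bps}(a) the set $S_t$ is almost contained in one member of $\A_\beta$, and so it has finite intersection with all the others. Hence the number of nodes in (ii) is $|\ell(t)|<\hh\le\bb$.
\end{proof}

\begin{lemma}\label{l:assign}
Let $I$ be a set with $|I|\le\cc$. For $i\in I$ let $D_i$ be an infinite subset of $\omega$ and let $\alpha_i<\hh$. Then there are pairwise distinct nodes $t_i$, $i\in I$, such that $S_{t_i}\subset^*D_i$ and $\ell(t_i)\ge\alpha_i$.
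\end{lemma}

\begin{proof}
We first observe that for any infinite $E\subset\omega$ and any $\alpha<\hh$ there is a node $t$ with $S_t\subset^*E$ and $\ell(t)\ge\alpha$. Indeed, Theorem~\ref{t:bps}(b) gives $\beta<\hh$ and $S\in\A_\beta$ with $S\subset^*E$. Let $\gamma=\max\{\alpha,\beta\}$. By maximality, some $S'\in\A_\gamma$ has infinite intersection with $S$. The set $S'$ is almost contained in a member of $\A_\beta$, and this member must be $S$. So $t=(\gamma,S')$ works.

Each $D_i$ contains an almost disjoint family of cardinality $\cc$. Applying the observation to the members of this family, we obtain $\cc$ different nodes $t$ with $S_t\subset^*D_i$ and $\ell(t)\ge\alpha_i$. Now well-order $I$ in type at most $\cc$ and choose the nodes $t_i$ by recursion. At each step fewer than $\cc$ nodes have been used, so a new one is available.
\end{proof}

\section{Proof of the main result}

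We begin with the reduction of Theorem~\ref{t:main} to Theorem~\ref{t:map}. Its substance is the following proposition.

\begin{proposition}\label{p:reduction}
Let $X$ be a scattered space and let $\pi:X\to2^\omega$ be a continuous surjection satisfying the conditions {\rm (i)} and {\rm (ii)} of Theorem~\ref{t:map}. Then $X$ is a $w\Delta$-space with a $G_\delta$-diagonal, and it is not developable.
\end{proposition}

\begin{proof}
Let $\G_n$ consist of all open sets $G\subset X$ such that $\pi$ is one-to-one on $G$ and $\pi[G]\subset B(r,n)$ for some $r\in2^\omega$. By (i) and the continuity of $\pi$, the family $\G_n$ covers $X$. For each $x\in X$ we have
\begin{equation}\label{e:star}
\St(x,\G_n)\subset\{x\}\cup\pi^{-1}\big[B(\pi(x),n)\setminus\{\pi(x)\}\big].
\end{equation}
It follows that $(\G_n)$ is a $G_\delta$-diagonal sequence.

Suppose that $x_n\in\St(x,\G_n)$ for all $n$. If $x_n=x$ for infinitely many $n$, then $x$ is a cluster point of $(x_n)$. Otherwise, by \eqref{e:star}, the points $\pi(x_n)$ converge to $\pi(x)$ and almost all of them differ from $\pi(x)$. So they are pairwise distinct along a subsequence, and (ii) provides a cluster point. Thus $(\G_n)$ is a $w\Delta$-sequence.

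Finally, assume that $(\HH_n)$ is a development of $X$. Fix a well-ordering $\le$ of $X$ such that the sets $L_x=\{y\in X:y\le x\}$ are open, and put
\[
F_n=\{x\in X:\St(x,\HH_n)\subset L_x\}.
\]
Then $X=\bigcup_nF_n$. If $x,y\in F_n$ lie in a common member of $\HH_n$, then $y\le x$ and $x\le y$. So each member of $\HH_n$ contains at most one point of $F_n$, and therefore no sequence of distinct points of $F_n$ converges in $X$. By (ii), the set $\pi[F_n]$ is finite. Hence $\pi[X]$ is countable, which contradicts the surjectivity of $\pi$.
\end{proof}

We turn to the construction of the space. First we fix a set from which its points will be selected, and we reserve a candidate limit for every sequence which may need one.

Let $Q$ be a countable dense subset of $2^\omega$ and let $Z$ be the disjoint union of $Q$ and $2^\omega\times\T$. Then $|Z|=\cc$. Define $\pi:Z\to2^\omega$ by $\pi(q)=q$ for $q\in Q$ and $\pi(r,t)=r$ for $(r,t)\in2^\omega\times\T$. For $\alpha\le\hh$ put
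\[
Z_\alpha=Q\cup\{(r,t)\in2^\omega\times\T:\ell(t)<\alpha\}.
\]
Thus $Z_0=Q$ and $Z_\hh=Z$. For $z\in Z$ let $\rho(z)$ be the least $\alpha$ with $z\in Z_\alpha$.

\begin{definition}
Let $r\in2^\omega$. An \emph{$r$-selector} is a function $\sigma$ from an infinite subset of $\omega$ into $Z$ such that $\pi(\sigma(m))\in A(r,m)$ for each $m\in\dom\sigma$.
\end{definition}

For a given $r$ there are at most $\cc$ many $r$-selectors. As $\hh$ is regular and uncountable, the range of each of them is contained in some $Z_\alpha$ with $\alpha<\hh$. By Lemma~\ref{l:assign} we can therefore assign to each $r$-selector $\sigma$ a node $t(r,\sigma)$ in such a way that the map $\sigma\mapsto t(r,\sigma)$ is one-to-one and
\begin{equation}\label{e:assign}
S_{t(r,\sigma)}\subset^*\dom\sigma,\qquad \rng\sigma\subset Z_{\ell(t(r,\sigma))}.
\end{equation}
We do this for every $r\in2^\omega$ and put
\[
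p(r,\sigma)=(r,t(r,\sigma))\in Z,\qquad D(r,\sigma)=S_{t(r,\sigma)}\cap\dom\sigma.
\]
The set $D(r,\sigma)$ is infinite, and different pairs $(r,\sigma)$ give different points $p(r,\sigma)$.

The topologies appearing in the recursion will all be of the following form.

\begin{definition}
An \emph{admissible system} is a set $Y$ with $Q\subset Y\subset Z$, together with sets $U(x)\subset Y$, $x\in Y$, such that the conditions (A1)--(A6) below hold for all $x,y\in Y$. We use the notation
\[
U_n(x)=U(x)\cap\pi^{-1}[B(\pi(x),n)],\qquad n\in\omega.
\]
\begin{itemize}
\item[(A1)] $U(x)$ is countable, $x\in U(x)$, and $\rho(z)<\rho(x)$ for each $z\in U(x)\setminus\{x\}$.
\item[(A2)] $\pi$ is one-to-one on $U(x)$.
\item[(A3)] If $y\in U(x)$, then $U_k(y)\subset U(x)$ for some $k\in\omega$.
\item[(A4)] If $x\ne y$, then $U_n(x)\cap U_n(y)=\emptyset$ for some $n\in\omega$.
\item[(A5)] If $x=(r,t)$, then $U(x)$ meets $\pi^{-1}[A(r,m)]$ only for $m\in S_t$.
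\item[(A6)] $U(x)$ is compact in the topology on $Y$ generated by the sets $U_n(z)$, $z\in Y$, $n\in\omega$.
\end{itemize}
\end{definition}

Let us comment on this topology. If $y\in U_n(x)$, then $B(\pi(y),n)=B(\pi(x),n)$, so (A3) yields $U_k(y)\subset U_n(x)$ for all large $k$. Hence (A3) implies that the sets $U_n(x)$, $n\in\omega$, form a decreasing local base of open sets at $x$. In particular, $\pi$ is continuous on $Y$. By (A4) the topology is Hausdorff. The set $U_n(x)$ is relatively closed in $U(x)$, so it is compact by (A6). Note also that $U(q)=\{q\}$ for $q\in Q$, by (A1).

Suppose that $Y\subset Y'$, that both sets carry systems satisfying (A1)--(A3), and that the sets $U(x)$ for $x\in Y$ are the same in both systems. Then $Y$ is an open subspace of $Y'$, and so compact subsets of $Y$ remain compact in $Y'$. It follows that the union of an increasing chain of admissible systems, each extending the previous ones, is admissible.

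The next lemma is the successor step of the recursion.

\begin{lemma}\label{l:step}
Let $\alpha<\hh$ and let $Y\subset Z_\alpha$ be an admissible system. Then $Y$ can be extended to an admissible system $Y'\subset Z_{\alpha+1}$ with $Y'\cap Z_\alpha=Y$ such that
\begin{enumerate}[\upshape (i)]
\item $Y$ is dense in $Y'$,
\item if $r\in2^\omega$ and $\sigma$ is an $r$-selector with $\ell(t(r,\sigma))=\alpha$ and $\rng\sigma\subset Y$, then the sequence $(\sigma(m))_{m\in D(r,\sigma)}$ has a cluster point in $Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a pair $(r,\sigma)$ \emph{active} if it satisfies the assumptions in (ii) and the sequence $(\sigma(m))_{m\in D(r,\sigma)}$ has no cluster point in $Y$. We put
\[
Y'=Y\cup\{p(r,\sigma):(r,\sigma)\text{ is active}\}.
\]
The new points belong to $Z_{\alpha+1}\setminus Z_\alpha$. For $x\in Y$ we keep the set $U(x)$.

Fix an active pair $(r,\sigma)$ and write $t=t(r,\sigma)$, $p=p(r,\sigma)$ and $D=D(r,\sigma)$. We are going to define $U(p)$. Let
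\[
N=\{(r,s)\in Y: s\in\T,\ S_s\cap S_t\text{ is infinite}\}.
\]
If $(r,s)\in Y$, then $\ell(s)<\alpha=\ell(t)$. So $|N|<\bb$ by Lemma~\ref{l:few}(ii).

Let $y\in N$. If $m\in D$ and $\sigma(m)\in U(y)$, then $\sigma(m)\in U_m(y)$, because $\pi(\sigma(m))\in A(r,m)$ and $\pi(y)=r$. Since $y$ is not a cluster point of $(\sigma(m))_{m\in D}$, we conclude that $\sigma(m)\notin U(y)$ for almost all $m\in D$. The set $U(y)$ is compact, hence closed in $Y$. Therefore there is $f_y\in\omega^\omega$ such that
\[
U_{f_y(m)}(\sigma(m))\cap U(y)=\emptyset\quad\text{for almost all }m\in D.
\]
As $|N|<\bb$, we can find $f\in\omega^\omega$ which eventually dominates each $f_y$, $y\in N$, and satisfies $f(m)>m$ for all $m$. Put
\[
P_m=U_{f(m)}(\sigma(m))\quad(m\in D),\qquad U(p)=\{p\}\cup\bigcup_{m\in D}P_m.
\]
Each $P_m$ is a countable compact open subset of $Y$ on which $\pi$ is one-to-one. Since $f(m)>m$, we have $\pi[P_m]\subset B(\pi(\sigma(m)),m+1)=A(r,m)$. Consequently,
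\begin{equation}\label{e:base}
U_n(p)=\{p\}\cup\bigcup\{P_m:m\in D,\ m\ge n\},\qquad n\in\omega.
\end{equation}
Moreover, by the choice of $f$,
\begin{equation}\label{e:avoid}
\text{for each $y\in N$ we have $P_m\cap U(y)=\emptyset$ for almost all $m\in D$.}
\end{equation}

Having done this for all active pairs, we check that $Y'$ is admissible. It is enough to consider the instances of (A1)--(A6) involving a new point $p$, for which we keep the above notation.

The condition (A1) holds since $U(p)\setminus\{p\}\subset Y\subset Z_\alpha$ and $\rho(p)=\alpha+1$. The condition (A2) holds since the sets $\{r\}$ and $A(r,m)$, $m\in D$, are pairwise disjoint. The sets $P_m$ are open in $Y$, which gives (A3), and (A5) follows from $D\subset S_t$. By \eqref{e:base}, any neighbourhood of $p$ contains almost all of the compact sets $P_m$, so we get (A6).

It remains to verify (A4) for $p$ and any other point $y\in Y'$. If $\pi(y)\ne r$, it suffices to take $n$ with $B(\pi(y),n)\cap B(r,n)=\emptyset$. So assume that $\pi(y)=r$. By (A2), the only point of $U(p)$ lying over $r$ is $p$, and the only such point of $U(y)$ is $y$. Thus, in view of \eqref{e:base}, it is enough to show that $P_m\cap U(y)=\emptyset$ for almost all $m\in D$. There are three cases.
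\begin{itemize}
\item If $y\in Q$, then $U(y)=\{y\}$ meets no $P_m$.
\item If $y=(r,s)$ and $S_s\cap S_t$ is finite, then by (A5) the set $U(y)$ can meet $P_m$ only when $m\in S_s\cap D\subset S_s\cap S_t$.
\item Let $y=(r,s)$ and let $S_s\cap S_t$ be infinite. We have $s\ne t$ and $\ell(s)\le\alpha$, so $\ell(s)<\alpha$ by Lemma~\ref{l:few}(i). Hence $y\in Y'\cap Z_\alpha=Y$. This means that $y\in N$, and \eqref{e:avoid} applies.
\end{itemize}
So $Y'$ is admissible.

By \eqref{e:base}, for each active pair $(r,\sigma)$ the sequence $(\sigma(m))_{m\in D(r,\sigma)}$ of points of $Y$ converges to $p(r,\sigma)$. This proves (i), and it proves (ii) for active pairs. For the remaining pairs in (ii) there is a cluster point already in the subspace $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:map}]
We define an increasing chain of admissible systems $X_\alpha\subset Z_\alpha$, $\alpha\le\hh$. Let $X_0=Q$, with $U(q)=\{q\}$ for $q\in Q$. Obtain $X_{\alpha+1}$ from $X_\alpha$ by Lemma~\ref{l:step}, and take unions at limit ordinals. Put $X=X_\hh$; the required map is the restriction of $\pi$ to $X$. Each $X_\alpha$ is an open subspace of $X$, and $X\cap Z_\alpha=X_\alpha$.

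Since $X$ is admissible, it is a Hausdorff space in which the countable compact open sets $U_n(x)$ form a base, and $\pi$ is continuous. By (A1), a point of a nonempty set $F\subset X$ at which $\rho$ attains its minimum on $F$ is isolated in $F$. So $X$ is scattered. The assertion (i) follows from (A2). Lemma~\ref{l:step}(i) shows, by induction on $\alpha$, that $Q$ is dense in each $X_\alpha$. This gives (iii).

To prove (ii), let $(x_n)$ be a sequence in $X$ such that the points $\pi(x_n)$ are pairwise distinct. Passing to a subsequence, we may assume that these points converge to some $r\in2^\omega$ and differ from $r$. Then $\pi(x_n)\in A(r,m_n)$ for some numbers $m_n$ tending to infinity. Passing to a further subsequence, we may assume that $(m_n)$ is strictly increasing. The formula $\sigma(m_n)=x_n$ now defines an $r$-selector $\sigma$. Let $\alpha=\ell(t(r,\sigma))$. By \eqref{e:assign},
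\[
\rng\sigma\subset X\cap Z_\alpha=X_\alpha.
\]
So, by Lemma~\ref{l:step}(ii), the subsequence $(\sigma(m))_{m\in D(r,\sigma)}$ of $(x_n)$ has a cluster point in $X_{\alpha+1}$, and hence in $X$. As $X$ is first countable, $(x_n)$ has a convergent subsequence.

Finally, any $r\in2^\omega$ is the limit in $2^\omega$ of a sequence of distinct points of $Q$. By (ii), a subsequence of it converges in $X$ to some $x$, and $\pi(x)=r$ by continuity. Thus $\pi$ is onto, and $\cc\le|X|\le|Z|=\cc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $X$ and $\pi$ be as in Theorem~\ref{t:map}. Being locally compact, locally countable and Hausdorff, $X$ is zero-dimensional, and in particular Tychonoff. By Proposition~\ref{p:reduction} it is a non-developable $w\Delta$-space with a $G_\delta$-diagonal. Let $Q$ be the countable dense set given by Theorem~\ref{t:map}(iii). By Theorem~\ref{t:map}(ii), each sequence in $Q$ has a convergent subsequence. Hence any continuous real function on $X$ is bounded on $Q$, and so on $X$. Thus $X$ is separable and pseudocompact.
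\end{proof}

Corollary~\ref{c:main} follows at once from Theorem~\ref{t:main} and Fact~\ref{f:known}(b).

\section{Locally compact spaces with the property wD}

In this section we prove Theorem~\ref{t:positive}. We use the property wD in the following form. For regular spaces it is equivalent to the usual one, in which the sequence of neighbourhoods is required to be discrete.

\begin{definition}
A space $X$ has the \emph{property wD} if each infinite closed discrete subset of $X$ contains distinct points $d_i$, $i\in\omega$, with open neighbourhoods $O_i$ such that the sequence $(O_i)_{i\in\omega}$ is locally finite.
\end{definition}

The next lemma is well known; for its last part see \cite{vd}. We include the short proof.

\begin{lemma}\label{l:wD}
A space $X$ has the property wD if it is normal, or countably paracompact, or first countable with $|X|<\bb$.
\end{lemma}

\begin{proof}
Let $D=\{d_i:i\in\omega\}$ be a closed discrete set, enumerated without repetitions.

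Let $X$ be normal. By regularity there are pairwise disjoint open sets $V_i\ni d_i$. Take an open set $V$ with $D\subset V\subset\ov V\subset\bigcup_iV_i$ and put $O_i=V\cap V_i$.

Let $X$ be countably paracompact. The open cover formed by the sets $X\setminus\{d_i:i\ge n\}$, $n\in\omega$, has a locally finite open refinement. Let $O_i$ be a member of this refinement containing $d_i$. Each member is chosen only finitely many times, so $(O_i)$ is locally finite.

Let $X$ be first countable with $|X|<\bb$, and let $(V_{i,k})_{k\in\omega}$ be a decreasing local base of open sets at $d_i$. Each $x\in X$ has a neighbourhood $W_x$ with $\ov{W_x}\cap D\subset\{x\}$. Choose $f_x\in\omega^\omega$ such that $V_{i,f_x(i)}\cap W_x=\emptyset$ whenever $d_i\ne x$. If $f$ eventually dominates each $f_x$, then the sets $O_i=V_{i,f(i)}$ work.
\end{proof}

We also need the following version of the usual decomposition into chain components.

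\begin{lemma}\label{l:components}
Let $\G$ be an open cover of a space $X$ and let $Y$ be the set of those $x\in X$ for which $\St(x,\G)$ is second countable. Then the subspace $Y$ has a network which is $\sigma$-discrete in $X$.
\end{lemma}

\begin{proof}
Consider the smallest equivalence relation on $Y$ under which any two points of $Y$ lying in a common member of $\G$ are equivalent. Each member of $\G$ meets at most one class, so the classes form a discrete family in $X$. It is therefore enough to show that each class has a countable network.

The class of a point $x\in Y$ is the union of the sets $Y_k$ defined by $Y_0=\{x\}$ and
\[
Y_{k+1}=Y\cap\bigcup\{G\in\G:G\cap Y_k\ne\emptyset\}.
\]
Suppose that $Y_k$ has a countable network, and let $E$ be a countable dense subset of $Y_k$. Any open set meeting $Y_k$ meets $E$, so $Y_{k+1}\subset\bigcup_{e\in E}\St(e,\G)$. Since $E\subset Y$, it follows that $Y_{k+1}$ has a countable network. By induction this holds for all $k$, and hence for the whole class.
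\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:positive}]
By Fact~\ref{f:known}(a), compact subsets of $X$ are metrizable. In particular $X$ is first countable, so the last sentence of the theorem follows from Lemma~\ref{l:wD}.

Assume that $X$ has the property wD, and let $(\G_n)$ be a $w\Delta$-sequence in $X$. Passing to common refinements, we may suppose that $\G_{n+1}$ refines $\G_n$ for each $n$. Fix $x\in X$ and put
\[
C=\bigcap_{n\in\omega}\ov{\St(x,\G_n)}.
\]
We claim that $C$ is countably compact. If not, it contains an infinite set which is closed and discrete in $X$. So there are points $d_i\in C$ with a locally finite sequence of open neighbourhoods $O_i$. Choose $x_i\in O_i\cap\St(x,\G_i)$. The sequence $(x_i)$ has no cluster point, a contradiction.

By Fact~\ref{f:known}(a), the set $C$ is compact. Let $W\supset C$ be an open set with compact closure; then $W$ is second countable. There is $n$ with $\St(x,\G_n)\subset W$. Indeed, otherwise we could choose $x_n\in\St(x,\G_n)\setminus W$ for each $n$. As the stars decrease, a cluster point of $(x_n)$ would belong to $C\setminus W$, which is empty.

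We have shown that $X$ is the union of the sets
\[
\{x\in X:\St(x,\G_n)\text{ is second countable}\},\qquad n\in\omega.
\]
By Lemma~\ref{l:components}, the space $X$ has a $\sigma$-discrete network. So it is submetacompact by Fact~\ref{f:known}(c), and developable by Fact~\ref{f:known}(b).
\end{proof}

We do not know whether Theorem~\ref{t:positive} holds for all first countable spaces in place of the locally compact ones.

\end{document}
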